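\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\M}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\f}{\mathcal{O}}
\newcommand{\p}{\partial}
\newcommand{\bA}{\bar{A}}
\newcommand{\bB}{\bar{B}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\para}[1]{\par\bigskip\noindent{\bf #1}\ }
\newcommand{\Proof}{\par\medskip\noindent{\bf Proof}.\ }
\newcommand{\step}[1]{\par\smallskip\noindent{\em #1}\ }
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\boxx}[2]{\fbox{\sf\begin{tabular}{c}#1\\#2\end{tabular}}}

\begin{document}

\title{A short construction of $F_\infty$-invariants\\
of homotopy Gerstenhaber algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of Merkulov's theorem that unital
homotopy Gerstenhaber algebras with finite-dimensional cohomology give rise,
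functorially, to $F_\infty$-manifolds. The minimal model, its identity and the
homotopy needed for functoriality are all read off from the eigenspaces of one
derivation. The products on the tangent sheaf then come from the substitution
$t\mapsto t+dt$. No homotopy transfer theorem is assumed.
\end{abstract}

\section{Introduction}

On the complex side of Mirror Symmetry, Frobenius manifolds are produced from
the Gerstenhaber algebra of polyvector fields on a Calabi-Yau manifold
\cite{BaKo}. Merkulov \cite{Me1} found what survives of this construction when
the algebra is arbitrary and its deformations may be obstructed:
$$
\boxx{Unital homotopy}{Gerstenhaber algebras}
\ \stackrel{F_\infty}{\longrightarrow}\
\boxx{$F_\infty$}{manifolds}
$$
Our purpose is to obtain this arrow by elementary means. We work over a field
$k$ of characteristic zero.

\para{1.1. Definition \cite{Me1}.} An {\em $F_\infty$-manifold} consists of
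\begin{itemize}
\item[(i)] a formal pointed $\mathbb Z$-graded manifold $\M$, with ring of
functions $\f$, maximal ideal $I$ and tangent sheaf $\T$;
\item[(ii)] its Euler field $E$, which multiplies a function by half its degree;
\item[(iii)] a vector field $\p$ of degree $1$ with $\p^2=0$ and
$\p I\subset I^2$;
\item[(iv)] a homotopy class of unital $C_\infty$-structures $\mu_*$ on $\T$,
where $\mu_1=[\p,\ \cdot\ ]$, the $\mu_n$ with $n\geq 2$ are tensors, and
$Lie_E\,\mu_n=\frac n2\mu_n$;
\item[(v)] the unit of these structures, a vector field $e$ with $[\p,e]=0$,
$\mu_2(e,X)=X$ and $\mu_n(\ldots,e,\ldots)=0$ for $n\geq 3$.
\end{itemize}
In (iv) we identify two structures if they are related by an $\f$-multilinear
unital $C_\infty$-isomorphism whose first component is the identity.

\para{1.2. Morphisms.} These are left implicit in \cite{Me1}, so we fix them
here. A {\em map} of $F_\infty$-manifolds is a morphism $\varphi:\M\to\M'$ of
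pointed graded manifolds which intertwines $\p$ and $\p'$, and whose
differential $\T\to\varphi^*\T'$ is the first component of an $\f$-multilinear
unital $C_\infty$-morphism. Let $(\Omega,d_\Omega)$ be the de Rham algebra
$k[s,ds]$ of the line. A {\em homotopy} is a map with coefficients in $\Omega$:
one replaces $(\f=k[[t]],\p)$ by $(\Omega[[t]],d_\Omega+\p)$, extends scalars
in $\T$, and takes the differential in the variables $t$ only. Its ends are the
maps at $s=0$ and $s=1$. Homotopies can be composed with maps on either side.

The morphisms in the {\em category of $F_\infty$-manifolds} are maps modulo the
equivalence relation generated by homotopies. This is forced: with individual
maps as morphisms, Theorem~B below would be false (see 3.5). The {\em derived
category} of unital homotopy Gerstenhaber ($G_\infty$) algebras is obtained
from the category of these algebras and their unital $G_\infty$-morphisms by
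inverting the quasi-isomorphisms.

\para{Theorem A \cite{Me1}.} {\em Let $\fg$ be a unital graded commutative
differential Gerstenhaber algebra with $\dim\bH(\fg)<\infty$. Then the
cohomology $\bH(\fg)$ carries a canonical structure of $F_\infty$-manifold.}

\bigskip

This is a special case of the main theorem.

\para{Theorem B \cite{Me1}.} {\em On the derived category of unital
$G_\infty$-algebras with finite-dimensional cohomology, the assignment
$\fg\mapsto\bH(\fg)$ lifts to a functor $F_\infty$ with values in
$F_\infty$-manifolds. The manifold $F_\infty(\fg)$ is the formal neighbourhood
of zero in $\bH(\fg)[2]$. The morphism $F_\infty(f)$ is represented by a map
with linear part $\bH(f)$, and this map is invertible if $f$ is a
quasi-isomorphism. Up to a canonical natural isomorphism, the functor depends
on no choices.}

\bigskip

There are two arguments in \cite{Me1}. The first quotes from \cite{Ko2} the
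existence and uniqueness of minimal models, uses the invertibility of
quasi-isomorphisms up to homotopy, and then divides by the square of the ideal
generated by brackets. The identity and the $C_\infty$-relations are left to
the reader. The second, written out for differential Gerstenhaber algebras, is
a sequence of inductions on the order in $t$ and on the arity. An operadic
treatment is given in \cite{Me2}. The homotopy theory behind the first argument
is usually established by induction on the arity \cite{Ko1}, by sums over trees
\cite{LV}, by the perturbation lemma \cite{Be,CL}, or by the Goldman-Millson
theorem \cite{DHR}. Strict identities need a further argument, as in \cite{CG}.

We replace all this by one observation. Extend a linear contraction of $\fg$ to
a derivation $h$, and take its commutator $N=[Q,h]$ with the {\em whole}
differential $Q$ defining the $G_\infty$-structure. In suitable coordinates $N$
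is triangular with diagonal entries $0,1,2,\ldots$, so a geometric series
diagonalizes it. Its kernel is the minimal model, and its flow is the homotopy.

Without the identity, the resulting Theorem~2.4 is well known, and what we offer
is its proof. The ingredients have their own history. Using generators together
with their differentials as coordinates goes back to Sullivan \cite{Su}.
Proving splitting theorems by linearizing an Euler-like vector field is the
method of Bursztyn, Lima and Meinrenken \cite{BLM} in Poisson geometry. The
commutator of $h$ with the {\em linear part} of $Q$ is a standard tool; see
\cite{Go} for a recent use. Finally, the substitution in 3.2 is a form of
Merkulov's quotient, arranged so that the $C_\infty$-relations take one line.

\smallskip

The plan is the following.
\begin{description}
\item[Section 2:] we retract a unital $G_\infty$-algebra onto its cohomology.
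\item[Section 3:] we pass from minimal algebras to manifolds, prove Theorems A
and B, and show that homotopy classes of maps cannot be avoided.
\end{description}

\section{Minimal models}

\noindent{\bf 2.1. $G_\infty$-algebras.} Let $\fg$ be a graded vector space
with a homogeneous basis $\{e_a\}$ and dual coordinates $t^a$ of degree
$2-|e_a|$. Let $A=A_\fg$ be the completed free Gerstenhaber algebra on the
$t^a$, with bracket $\{\ ,\ \}$ of degree $-1$. Its elements are formal series
of monomials built with the product and the bracket, and it has the topology of
coefficientwise convergence. Thus $A$ is the dual of a cofree coalgebra, and
$\fg$ may be infinite-dimensional.

All homomorphisms and derivations below are continuous, respect both
operations, and send coordinates to series without constant term. They are
determined by their values on the $t^a$. These values may be any family of such
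series which has the right degrees and tends to zero. The last condition will
always hold, because our families are images of coordinates under continuous
operators.

A {\em $G_\infty$-structure} on $\fg$ is a derivation $Q$ of $A$ of degree $1$
with $Q^2=0$ \cite{TT,Me1}. The coefficients of the series $Qt^a$ are the
operations $m_{k_1,\ldots,k_n}$ on $\fg$. In particular, the linear part of $Q$
is dual to the differential $m_1$, and $\fg$ is called {\em minimal} if
$m_1=0$. A {\em morphism} $f:\fg\to\fg'$ is a homomorphism $f^*:A'\to A$ with
$f^*Q'=Qf^*$. It is a {\em quasi-isomorphism} if its linear part is one.

\para{2.2. Identity.} An element $e\in\fg^0$ is the {\em identity} if
$m_2(e,\ \cdot\ )=\Id$ and every other operation vanishes when one of its
arguments is $e$. Suppose $e\neq 0$ and take $e_0=e$. Write $\tau=t^0$, and let
$\bA\subset A$ be the subalgebra of series in which $\tau$ does not occur. The
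dual form of the axioms for $e$ is (cf.\ \cite{HL})
\begin{equation}\label{unit}
Q\tau-\tfrac12\{\tau,\tau\}\in\bA,\qquad
Qa-\{\tau,a\}\in\bA\quad\mbox{for all } a\in\bA .
\end{equation}
A morphism is {\em unital} if its linear part sends $e$ to $e'$ and its higher
components vanish when one of their arguments is $e$. Dually,
\begin{equation}\label{unital}
f^*\tau'-\tau\in\bA,\qquad f^*\bA'\subset\bA .
\end{equation}

A {\em homotopy} between unital morphisms $\fg\to\fg'$ is a unital morphism
$\fg\to\Omega\otimes\fg'$ which specializes to them at $s=0$ and $s=1$. Dually,
it is a homomorphism $\Phi$ from $A'$ to the algebra of series in the $t^a$
with coefficients in $\Omega$, which satisfies $\Phi Q'=(d_\Omega+Q)\Phi$ and
the analogue of (\ref{unital}).

\para{2.3. Changes of coordinates.} Give each coordinate a weight, $0$ or $1$,
and give a monomial the sum of the weights of its letters. Call a substitution
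$\sigma:t^a\mapsto t^a+r^a$ {\em admissible} if each $r^a$ lies in $\bA$ and
contains only monomials of weight greater than that of $t^a$. Then $1-\sigma$
raises weights, so $\sigma$ has the inverse $\sum_{n\geq0}(1-\sigma)^n$. Both
$\sigma$ and $\sigma^{-1}$ satisfy (\ref{unital}) and preserve the filtration
by weight.

Hence the $t^a+r^a$ are new coordinates which define the same $\bA$.
Conditions (\ref{unit}) and (\ref{unital}) keep their form in these
coordinates. The only point to check is that, for $r=r^0\in\bA$,
$$
Q(\tau+r)-\tfrac12\{\tau+r,\tau+r\}
=\big(Q\tau-\tfrac12\{\tau,\tau\}\big)+\big(Qr-\{\tau,r\}\big)
-\tfrac12\{r,r\}\in\bA .
$$

\para{2.4. Retraction Theorem.} {\em Let $\fg$ be a unital $G_\infty$-algebra
with cohomology $\bH\neq0$. There exist a minimal unital $G_\infty$-structure
on $\bH$ and unital morphisms $i:\bH\to\fg$, $p:\fg\to\bH$, inducing the
identity on cohomology, such that $pi=\Id$ and $ip$ is homotopic to $\Id$.}

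\Proof {\em Step 1: coordinates.} The identity is not exact, for otherwise
every cocycle $c=m_2(e,c)$ would be exact. So $\fg$ has a basis made of $e$, of
cocycles completing $e$ to a basis of $\bH$, and of pairs
$m_1b_\beta,\,b_\beta$. Omitting indices, call the dual coordinates
$\tau,x,u,v$ respectively, and choose signs so that the linear part of $Qu$ is
$v$. Now take
$$
v:=Qu-\{\tau,u\}
$$
as new coordinates in place of the old $v$. By (\ref{unit}) this change is
admissible, with all weights equal to $1$.

From now on $u,v$ have weight $1$ and $\tau,x$ have weight $0$. Let $J_n$
consist of the series whose monomials have weight $\geq n$, and put
$\bar J_n=J_n\cap\bA$.

\step{Step 2: the derivation $N$.} Define a derivation $h$ of degree $-1$ by
$$
hv=u,\qquad hu=hx=h\tau=0 .
$$
Then $h^2=0$, $hA\subset J_1$ and $h\bA\subset\bar J_1$. The derivation
$N:=Qh+hQ$ commutes with $Q$ and with $h$. Using (\ref{unit}) we find
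\begin{align*}
N\tau&=h\big(Q\tau-\tfrac12\{\tau,\tau\}\big)\in\bar J_1, &
Nu&=h\big(v+\{\tau,u\}\big)=u,\\
Nx&=h\big(Qx-\{\tau,x\}\big)\in\bar J_1, &
Nv&=QNu-N\{\tau,u\}=v-\{N\tau,u\}.
\end{align*}
Thus $N=N_0+R$, where $N_0$ multiplies each monomial by its weight, and the
derivation $R$ sends each coordinate $t$ of weight $n$ into $\bar J_{n+1}$.

On $\bar J_{n+1}$ the operator $N_0-n$ is invertible and $R$ raises weights.
So $N-n$ has a continuous inverse $G_n$ on $\bar J_{n+1}$, given by a geometric
series. The substitution
$$
\hat t:=t-G_n(Rt)
$$
is admissible, and $(N-n)\hat t=Rt-Rt=0$. Therefore {\em in the coordinates
$\hat\tau,\hat x,\hat u,\hat v$ the derivation $N$ multiplies each monomial by
its weight.}

\step{Step 3: the retraction.} We now have $A=A_0\oplus J_1$, where
$A_0=\ker N$ is the algebra of series in $\hat\tau,\hat x$, and $J_1$ is an
ideal for both operations. Since $Q$ commutes with $N$, it preserves both
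summands. Identify $A_0$ with $A_{\bH}$. Then $Q|_{A_0}$ is a
$G_\infty$-structure on $\bH$, and the inclusion $p^*:A_0\to A$ and the
projection $i^*:A\to A_0$ are morphisms with $pi=\Id$. All three are unital,
by 2.3.

As $\hat\tau\equiv\tau$ and $\hat x\equiv x$ modulo $J_1$, the linear part of
$i$ is the inclusion of the chosen cocycles. Hence $\bH$ is minimal, and $i$
and $p$ induce the identity on cohomology.

Since $h$ also commutes with $N$, we have $hA_0\subset A_0\cap J_1=0$. So the
formula
$$
\Phi(a):=s^na+s^{n-1}ds\cdot ha\qquad\mbox{for } Na=na
$$
involves no negative powers of $s$. It defines a homomorphism, because $h$ is a
derivation and $ds^2=0$. Moreover,
$$
(d_\Omega+Q)\Phi(a)=s^nQa+s^{n-1}ds\cdot(na-Qha)
=s^nQa+s^{n-1}ds\cdot hQa=\Phi(Qa).
$$
It is unital, since $\Phi\hat\tau=\hat\tau$ and $h\bA\subset\bA$. It equals
$p^*i^*$ at $s=0$ and $\Id$ at $s=1$. \qed

\section{Construction of $F_\infty$-invariants}

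\noindent{\bf 3.1. $C_\infty$-structures on the tangent sheaf.} Let $\M$ be a
formal pointed graded manifold with coordinates $t^0=\tau,t^1,\ldots,t^m$. Let
$\delta:\f\to\T^*$ be the de Rham differential, regarded as a map of degree
$0$, and put $\theta^a=\delta t^a$. Let $L=\prod_{n\geq1}L_n$ be the completed
free Lie algebra over $\f$ on $L_1=\T^*$, with an $\f$-bilinear bracket of
degree $-1$. Set
$$
B:=\f\oplus L,\qquad L\cdot L=0,\qquad \{\f,B\}=0 .
$$
This is a Gerstenhaber algebra: the Poisson identity reduces to the
$\f$-bilinearity of the bracket. Let $\bB$ be the subalgebra of series in which
$\theta^0$ does not occur. Call a linear map between two such algebras
{\em split} if it respects both summands.

Up to a shift, $L$ is the $\f$-dual of the bar construction of $\T[-2]$ modulo
shuffle products. So the definitions of $C_\infty$-algebras and their morphisms
\cite[Sect.\ 3.3]{Me1}, transposed, read as follows.
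\begin{itemize}
\item[(a)] A homological vector field $\p$ together with a $C_\infty$-structure
$\mu_*$ on $\T[-2]$ over $(\f,\p)$ is a split derivation $D$ of $B$ of degree
$1$ with $D^2=0$. Here $\p=D|_\f$, and $\mu_n$ is given by the components of
the $D\theta^a$ in $L_n$. One has $\mu_1=[\p,\ \cdot\ ]$ if and only if
$D\theta^a\equiv\delta(Dt^a)$ modulo $L_{\geq2}$.
\item[(b)] The field $e=\p/\p\tau$ is the unit if and only if
$D\theta^0-\frac12\{\theta^0,\theta^0\}$ and all
$D\theta^a-\{\theta^0,\theta^a\}$ with $a\neq0$ lie in $\bB$.
\item[(c)] A morphism $\varphi:(\M,\p)\to(\M',\p')$ together with a
$C_\infty$-morphism $\T\to\varphi^*\T'$ is a split homomorphism $\psi:B'\to B$
with $\psi D'=D\psi$. The first component is the differential of $\varphi$ if
and only if $\psi\theta'^a\equiv\delta(\psi t'^a)$ modulo $L_{\geq2}$. The
$C_\infty$-morphism is unital if and only if $\psi\theta'^0-\theta^0$ and all
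$\psi\theta'^a$ with $a\neq0$ lie in $\bB$.
\end{itemize}
In (a) the operation $\mu_n$ has degree $2-n$ on $\T[-2]$, hence degree $n$ on
$\T$. This is the condition $Lie_E\,\mu_n=\frac n2\mu_n$.

\para{3.2. Theorem-construction.} {\em A non-zero finite-dimensional minimal
unital $G_\infty$-algebra $\bH$ determines an $F_\infty$-manifold $\M(\bH)$.
Unital morphisms determine maps with the same linear parts, compatibly with
compositions and identities, and homotopies determine homotopies.}

\Proof Let $t^a$ be the coordinates on $\bH$ and let $\f=k[[t]]$. Define a
homomorphism
$$
j:A_{\bH}\longrightarrow B,\qquad j(t^a)=t^a+\theta^a .
$$
For $a\in A_{\bH}$ let $a_0\in\f$ be the result of setting all brackets to
zero. Then
\begin{equation}\label{taylor}
j(a)\equiv a_0+\delta a_0\ \bmod L_{\geq2},\qquad\qquad j(\bA)\subset\bB .
\end{equation}
Indeed, both sides of the congruence are homomorphisms to $B/L_{\geq2}$, and
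they agree on the $t^a$.

The value of a split map on $t^a+\theta^a$ determines its values on $t^a$ and
on $\theta^a$ separately. Hence there is a unique split derivation $D$ with
$$
Dj=jQ :
$$
one takes for $Dt^a$ and $D\theta^a$ the components of $j(Qt^a)$ in $\f$ and in
$L$. The split derivation $D^2$ satisfies $D^2j=jQ^2=0$, so $D^2=0$.

The congruence in (a) is (\ref{taylor}) applied to $Qt^a$. Condition (b)
follows by applying $j$ to (\ref{unit}), because
$\{j\tau,jt^a\}=\{\theta^0,\theta^a\}$. Finally, $\p t^a=(Qt^a)_0$ lies in
$I^2$ by minimality. This gives all the data of Definition~1.1.

In the same way, a unital morphism $f$ determines a unique split homomorphism
$\psi$ with $\psi j'=jf^*$. We have
$$
D\psi j'=jQf^*=jf^*Q'=\psi D'j',
$$
so $D\psi=\psi D'$. The other conditions in (c) follow from (\ref{taylor}) and
(\ref{unital}). The underlying map of manifolds is $t'^a\mapsto(f^*t'^a)_0$,
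which is functorial in $f$ and has the same linear part. For a homotopy, repeat
this paragraph with coefficients in $\Omega$, and with $d_\Omega+Q$ and
$d_\Omega+D$ in place of $Q$ and $D$. \qed

\para{3.3. Proof of Theorems A and B.} For each $\fg$ with $\bH\neq0$ choose a
retraction as in Theorem~2.4. For a unital morphism $f:\fg\to\fg'$ of such
algebras set
$$
F_\infty(\fg):=\M(\bH),\qquad F_\infty(f):=\mbox{the class of }\M(p'fi).
$$
Identities are preserved because $pi=\Id$. Compositions are preserved because
the homotopy from $i'p'$ to $\Id$ gives one from $(p''f'i')(p'fi)$ to
$p''f'fi$.

If $\bH=0$, let $F_\infty(\fg)$ be the point, which is the terminal
$F_\infty$-manifold. Any unital morphism out of such a $\fg$ lands in an
algebra with exact identity, and hence with zero cohomology. So $F_\infty$
extends uniquely to all unital morphisms.

The linear part of $p'fi$ is $\bH(f)$. If it is invertible, use it to identify
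$\bH$ with $\bH'$. Then $(p'fi)^*$ is an admissible substitution with all
weights $1$, and has a unital inverse by 2.3. Thus $F_\infty$ sends
quasi-isomorphisms to classes of invertible maps, and so descends to the
derived category.

Let $(\tilde\imath,\tilde p)$ be another choice of retractions. The maps
$\M(\tilde p\,i)$ have linear part $\Id$ and are invertible. Their classes are
natural in $\fg$, because $(\tilde p'i')(p'fi)$ and
$(\tilde p'f\tilde\imath)(\tilde p\,i)$ are both homotopic to $\tilde p'fi$.
Since $\tilde\imath\tilde p$ is homotopic to $\Id$, these isomorphisms compose
correctly for any three choices. This proves Theorem~B. Theorem~A is the case
in which all operations except $m_1$, $m_2$ and $m_{1,1}$ vanish. \qed

\para{3.4. Remarks.} (i) The homomorphism $j$ kills every product of two
brackets. So $\p$ and $\mu_n$ are the generating series of the operations
$m_{1,\ldots,1}$ and $m_{n,1,\ldots,1}$ on $\bH$, and our invariants are those
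of \cite[Sect.\ 3.4.2]{Me1}.

\smallskip

(ii) If the unitality of morphisms is dropped in both categories, the same
proof applies. For algebras with $\bH=0$ one then runs the proof of Theorem~2.4
with $\tau$ omitted.

\para{3.5. Example (homotopy classes are necessary).} Take coordinates
$a,b,c,y,z$ of degree $1$ and $w_1,w_2,w_3$ of degree $2$. Put
$$
\p z=ac,\qquad \p w_2=aby,\qquad \p w_3=w_1y,
$$
and let $\p$ vanish on the others. Adjoin $\tau$, and set
$Q\tau=\frac12\{\tau,\tau\}$ and $Qt=\p t+\{\tau,t\}$ for the eight coordinates
$t$ above. This is a minimal unital $G_\infty$-algebra $\fg$, and $\p$ is the
vector field on $\M(\fg)$. It has unital automorphisms
$$
f^*:\ w_1\mapsto w_1+ab,\ \ w_3\mapsto w_3+w_2,
\qquad\quad
g^*:\ b\mapsto b+c,\ \ w_2\mapsto w_2+zy,
$$
where the coordinates not shown are fixed. The substitution
\begin{align*}
b&\mapsto b+c, & w_1&\mapsto w_1+ab+s\,ac+ds\cdot z,\\
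w_2&\mapsto w_2+zy, & w_3&\mapsto w_3+w_2+s\,zy
\end{align*}
is a homotopy from $f^*g^*$ to $g^*f^*$. The two evaluations
$\Omega\otimes\fg\to\fg$ are left inverse to the same quasi-isomorphism
$\fg\to\Omega\otimes\fg$, so they coincide in the derived category. Hence $f$
and $g$ commute there.

Now let $\varphi$ and $\gamma$ be any graded automorphisms of $(\f,\p)$ with
the same linear parts as $f^*$ and $g^*$. For degree reasons they agree with
$f^*$ and $g^*$ on $a,b,c,y,z$, and
$$
\varphi w_1=w_1+\alpha,\qquad \gamma w_1=w_1+\beta,\qquad
\varphi w_3=w_3+w_2+\kappa
$$
with $\alpha,\beta,\kappa$ quadratic in $a,b,c,y,z$. The equation
$\p\varphi w_3=\varphi\p w_3$ says that $(\alpha-ab)y=\p\kappa$, and $\p\kappa$
is divisible by $c$. So $ab$ has coefficient $1$ in $\alpha$. Then $ac$ has
coefficient $1$ in
$$
(\gamma\varphi-\varphi\gamma)w_1=\gamma\alpha-\alpha,
$$
and $\varphi$ and $\gamma$ do not commute. Thus no functor on the derived
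category can send $f$ and $g$ to individual self-maps of $(\M(\fg),\p)$ with
linear parts $\bH(f)$ and $\bH(g)$.

\end{document}
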